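\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\kw}{\langle k,\omega\rangle}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Quasi-periodic solutions near an elliptic-type degenerate equilibrium point under arbitrary small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We study ordinary and delay differential equations near an elliptic-type degenerate equilibrium point, under quasi-periodic perturbations of size $\eps$. For a cubic degeneracy, Li and Shang found quasi-periodic solutions for most values of a parameter, provided the averaged perturbation is non-degenerate. We remove this hypothesis. If the equation is $C^{2,1}$ in the parameter, solutions of size $O(\eps^{1/3})$ exist for every perturbation, outside a parameter set of measure $O(\eps^{1/2})$. Both the class $C^{2,1}$ and the exponent $1/2$ are optimal. If the equation is only Lipschitz in the parameter, but is analytic in $\eps$ and has a Diophantine frequency, the exceptional measure tends to zero along a set of $\eps$ of density one. We also treat degeneracies of any odd order and the delayed van der Pol's oscillator.

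\section{Introduction}

A response solution of a quasi-periodically forced equation is a quasi-periodic solution with the frequency vector of the forcing. Near an elliptic equilibrium point with invertible linear part, KAM theory gives such solutions for most parameter values, see Jorba and Sim\'o \cite{JS}. When zero is an eigenvalue, the position of the solution is determined by nonlinear terms.

For degenerate equilibria of hyperbolic type, You \cite{You} and Xu \cite{Xu} showed that a leading term of odd order controls every small perturbation. No parameters have to be removed there, so it does no harm that the displaced equilibrium is an irregular function of the data. Li and Shang \cite{LS} considered the elliptic type, with model
\begin{equation}\label{model}
\dot x=x^3+\eps g_1(\omega t,x,w),\qquad \dot w=\I a w+\eps g_2(\omega t,x,w),\qquad (x,w)\in\mathbb R\times\mathbb C .
\end{equation}
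Here resonant values of $a$ must be removed, and the normal frequency inherits the irregularity of the equilibrium. They avoid this difficulty by their hypothesis (H4): the average of $g_1(\cdot,x,0)$, or its first derivative, is bounded away from zero at $x=0$. For Diophantine $\omega$ they obtain response solutions outside a parameter set of measure $O(\gamma_0)$. Their proof requires $\eps\le\gamma_0^{48}$ in the first case of (H4) and $\eps\le\gamma_0^{36}$ in the second.

Later works treat other elliptic-type degenerate systems \cite{SS}. Conditions on averages of the perturbation are used by Si and Yi \cite{SY20,SY22}, by Cheng, de la Llave and Wang \cite{CLW}, and by Xing, Li and Ji \cite{XLJ}. Arbitrary perturbations of certain oscillators with one degree of freedom are handled by Corsi and Gentile \cite{CG} and by Ma and Xu \cite{MX}. Closest to our problem after \cite{LS} are the papers of Xu, Li and Wang \cite{XLW} and Ni and Xu \cite{NX}. They combine KAM iteration with Leray--Schauder continuation and find response solutions of degenerate systems for many values of a small parameter. We know of no estimate of the exceptional measure for \eqref{model} that holds for all perturbations.

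The first aim of this paper is to prove such an estimate, with the best exponent and the least smoothness in $a$. We do not follow a root of the bifurcation equation as a function of $a$. We restrict that equation to the curves on which the normal frequency is constant. Its third derivative along these curves does not vanish, and this bounds the measure lost at each resonance. The second aim is to find what remains true with the smoothness assumed in \cite{LS}. The third is to treat delay equations by the same proof.

Several tools are borrowed. The counterterm goes back to Moser \cite{Mos}. Its elimination by continuity in an auxiliary parameter is in the spirit of \cite{Xu,CG,XLW}. The slowly convergent iteration follows R\"ussmann \cite{Ru10} and P\"oschel \cite{Po}, and sublevel estimates are standard under weak non-degeneracy \cite{Ru01}. The class $C^{m-1,1}$ is known to be critical for the regularity of roots of polynomials of degree $m$ \cite{GG,PR}. The principle that formally constant frequencies imply convergence is due to R\"ussmann \cite{Ru67}, see also \cite{EFK}. We implement it by Carleman's uniqueness theorem \cite{Car}.

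\section{Statement of Results}

{\bf 2.1 The ODEs' case.}\quad The equation of \cite{LS} is $\dot v=F(v;a)+\eps g(\omega t,v;a,\eps)$, $v\in\mathbb R^3$, of the form
\begin{equation}\label{ode}
\left\{\begin{aligned}
\dot v_1&=\Omega_1(a)v_1^3+f_1(v;a)+\eps g_1,\\
\dot v_2&=-\Omega_2(a)v_3+d_1(a)v_1^3+f_2(v;a)+\eps g_2,\\
\dot v_3&=\Omega_2(a)v_2+d_2(a)v_1^3+f_3(v;a)+\eps g_3 .
\end{aligned}\right.
\end{equation}
Here $\omega\in\mathbb R^{n_0}$, the parameter $a$ lies in a compact interval $\Pi$, and
$f_j=O(v_1^4+v_1^2|v'|+|v'|^2)$ with $v'=(v_2,v_3)$. We write $[\,\cdot\,]$ for the average over $\phi\in\mathbb T^{n_0}$, and $|k|=\sum|k_j|$ for $k\in\mathbb Z^{n_0}$. Fix $r>0$. Let $\mathcal H$ be the Banach space of real analytic maps which are holomorphic and bounded when $\max_j|\im\phi_j|<2r$ and the space variable has norm less than $r$.

\medskip
{\bf (A1)} The maps $a\mapsto F$ and $a\mapsto g$ from $\Pi$ to $\mathcal H$ are bounded and Lipschitz, uniformly in $\eps$.

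\medskip
{\bf (A2)} $|\kw|\ge\gamma_0/\Delta(|k|)$ for $k\ne0$, where $0<\gamma_0\le1$, the function $\Delta:[0,\infty)\to[1,\infty)$ is continuous and increasing, and $\int_1^\infty t^{-2}\ln\Delta(t)\,dt<\infty$.

\medskip
{\bf (A3)} $\Omega_1$ and $\Omega_2$ do not vanish, and $|\Omega_2(a)-\Omega_2(a')|\ge c_0|a-a'|$ with $c_0>0$.

\medskip
Assumption (A2) is the Brjuno--R\"ussmann condition, which every Diophantine vector satisfies. The equation is {\it of class $C^{j,\alpha}$} if the maps in (A1) are bounded in $C^{j,\alpha}(\Pi,\mathcal H)$, uniformly in $\eps$. It is {\it analytic in $\eps$} if $g$ is holomorphic in $\eps$ on a complex disc around $0$ on which (A1) holds.

Given $C_0$, let $\Pi_\eps$ be the set of $a\in\Pi$ for which there is a real solution $u(\omega t)$, with $u$ holomorphic on $\max_j|\im\phi_j|<r/2$ and $|u|\le C_0\eps^{1/3}$ there. This set is closed, by Montel's theorem. Finally, define $\bar g_0(a,\eps)$ and $\bar g_1(a,\eps)$ by
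\begin{equation}\label{g01}
[g_1(\cdot,\xi,0,0;a,\eps)]=\bar g_0+\bar g_1\xi+O(\xi^2).
\end{equation}

\begin{theorem}\label{T1}
Assume (A1)--(A3). There are constants $C_0$ and $C$ such that the following holds for all sufficiently small $\eps>0$.
\begin{itemize}
\item[(i)] If \eqref{ode} is of class $C^{2,1}$, then $\Meas(\Pi\setminus\Pi_\eps)\le C\eps^{1/2}$.
\end{itemize}
Without this additional smoothness:
\begin{itemize}
\item[(ii)] $\Pi_\eps$ has positive measure in every subinterval of $\Pi$ of length $C\eps^{1/2}$.
\item[(iii)] For each $c_1>0$, the set $\Pi^*=\{a:|\bar g_0|+|\bar g_1|\ge c_1\}$ satisfies $\Meas(\Pi^*\setminus\Pi_\eps)=O(\eps^{1/2})$.
\item[(iv)] If $\omega$ is Diophantine and \eqref{ode} is analytic in $\eps$, there is a set $\mathcal E\subset(0,1)$ with $\lim_{t\to0}t^{-1}\Meas(\mathcal E\cap(0,t))=1$ such that $\Meas(\Pi\setminus\Pi_\eps)\to0$ as $\eps\to0$ in $\mathcal E$.
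\end{itemize}
In (i)--(iii) the solution can be chosen Lipschitz in $a$ on a closed subset of $\Pi_\eps$ with the same measure property.
\end{theorem}

{\bf Remark 1.} The compact parameter set of \cite{LS} is covered by finitely many intervals on which (H1)--(H3) of that paper imply (A1)--(A3). Under (H4) it lies in $\Pi^*$ for a suitable $c_1$. So (iii) contains Theorem 1 of \cite{LS}, with a sharp measure bound. Part (iv) applies under (H1)--(H3) of \cite{LS} alone.

\medskip
The size $\eps^{1/3}$ cannot be improved, as $\dot v_1=v_1^3+\eps$ shows. The next theorem shows that the rest of (i) is optimal too. For $m=3$ and $w=v_2+\I v_3$, its equations have the form \eqref{ode}.

\begin{theorem}\label{T2}
Let $m\ge3$ be odd and let $\omega$ be rationally independent, with $\omega_1>0$.
\begin{itemize}
\item[(i)] The system $\dot x=x^m-|w|^2$, $\dot w=\I aw+\eps e^{\I\omega_1t}$ has no response solution with $|x|\le C_0\eps^{1/m}$ if $|a-\omega_1|<C_0^{-m/2}\eps^{1/2}$.
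\item[(ii)] Let $n_0\ge2$ and $\Pi=[1,2]$. There is a perturbation $g$, of class $C^{m-1,\alpha}$ for every $\alpha<1$ and $C^\infty$ in $\eps\ge0$, with the following property. For all small $\eps>0$, the set of $a\in\Pi$ for which
$\dot x=x^m+\eps g_1$, $\dot w=\I aw+\eps g_2$
has a solution bounded on $\mathbb R$ has measure $O(\eps)$.
\end{itemize}
\end{theorem}

{\bf Remark 2.} By Theorem \ref{T2}(ii), analyticity in Theorem \ref{T1}(iv) cannot be weakened to $C^\infty$. We have not decided whether $\mathcal E$ can be taken to be a whole interval when the equation is analytic in $\eps$ but not of class $C^{2,1}$. The proof discards values of $\eps$ in only one situation, Case 2b in Section 5.

\bigskip
{\bf 2.2 The DDEs' case.}\quad Consider
\begin{equation}\label{dde}
\dot x(t)=F(x(t),x(t-\tau);a)+\eps g(\omega t,x(t),x(t-\tau);a,\eps),\qquad x\in\mathbb R^q,
\end{equation}
with $F(0,0;a)=0$. The delay $\tau=\tau(a)$ is assumed to be as smooth in $a$ as $F$. Let $A(a)$ and $B(a)$ be the two partial derivatives of $F$ at the origin.

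\medskip
{\bf (A3)$'$} The zeros of $\det(wI-A-e^{-\tau w}B)$ on the imaginary axis are simple. They are $\I\varpi_j(a)$, $|j|\le n$, with $\varpi_j$ continuous, $0=\varpi_0<\dots<\varpi_n$ and $\varpi_{-j}=-\varpi_j$. For $i\neq j$,
$$|(\varpi_i-\varpi_j)(a)-(\varpi_i-\varpi_j)(a')|\ge c_0|a-a'| .$$

Let the column $P(a)$ and the row $Q(a)$ be unit null vectors of $A+B$, chosen continuously. They are as smooth in $a$ as $F$. By the implicit function theorem, the equations
\begin{equation}\label{LSr}
F(u^0,u^0)=b^0Q^T,\qquad P^Tu^0=\xi
\end{equation}
define a small vector $u^0$ and a small scalar $b^0$ for $\xi$ near $0$.

\medskip
{\bf (A4)$'$} $b^0=\Omega(a)\xi^m+O(\xi^{m+1})$, where $m\ge3$ is odd and $\Omega$ does not vanish.

\medskip
Let $\ell\ge1$ be an integer with $DF(\xi P,\xi P;a)-DF(0,0;a)=O(\xi^\ell)$ for all $a$. The value $\ell=1$ is always admissible. Put $\theta=\min\{1/2,\ell/m\}$. In the definition of $\Pi_\eps$ replace $\eps^{1/3}$ by $\eps^{1/m}$, and in \eqref{g01} replace the left side by $Q[g(\cdot,\xi P,\xi P;a,\eps)]$.

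\begin{theorem}\label{T3}
Assume (A1), (A2), (A3)$'$ and (A4)$'$. Then assertion (i) of Theorem \ref{T1} holds for \eqref{dde}, with $C^{m-1,1}$ in place of $C^{2,1}$ and $\eps^\theta$ in place of $\eps^{1/2}$. With the same changes, (ii) holds if $n=1$, (iii) holds if $m=3$ and $\ell=2$, and (iv) holds if $m=3$ and $n=1$. The assertion on Lipschitz dependence remains true.
\end{theorem}

Equation \eqref{ode} is the case $B=0$, $n=1$, $m=3$, $\ell=2$, with $P=Q^T=(1,0,0)^T$ and $\Omega=\Omega_1$. So Theorem \ref{T1} follows from Theorem \ref{T3}. The delay equations in Theorem 2 of \cite{LS} also have $n=1$, $m=3$, $\ell=2$. We do not claim that $\theta$ is optimal when $2\ell<m$.

Section 3 gives an application. Section 4 solves the equation up to a scalar counterterm, and Section 5 removes the counterterm. The examples are constructed in Section 6. Two elementary lemmas are proved in the Appendix.

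\section{Response solutions of the delayed van der Pol's oscillator}

As in \cite{LS}, consider
\begin{equation}\label{vdp}
\ddot x+a(x^2-1)\dot x+x=f(x(t-\tau))+\eps g(\omega t,x(t),x(t-\tau),\eps),
\end{equation}
where $f$ and $g$ are real analytic and $f(x)=x+b_1x^3+O(x^4)$. We work on the zero-Hopf curve studied in \cite{JW}:
$$\tau=\varpi^{-1}\arccos(a^2-1),\qquad\varpi=\sqrt{2-a^2}.$$

\begin{theorem}\label{T4}
Let $b_1\ne0$, let $\omega$ satisfy (A2), and let $\Pi\subset(0,\sqrt2)$ be a compact interval. For every $g$ and all small $\eps>0$, equation \eqref{vdp} has a response solution of size $O(\eps^{1/3})$ for all $a\in\Pi$ outside a set of measure $O(\eps^{1/2})$.
\end{theorem}

{\bf Proof.} The characteristic function is $h(w)=w^2-aw+1-e^{-\tau w}$. If $h(\I s)=0$ with $s$ real, then $(1-s^2)^2+a^2s^2=1$, so $s\in\{0,\pm\varpi\}$. These values do give zeros, since $\cos\tau\varpi=a^2-1$ and $\sin\tau\varpi=a\varpi$. The last identity gives $h'(0)=\tau-a>0$. The equation $h'(\I\varpi)=0$ would give $a\tau=2$ and $\tau(a^2-1)=a$, hence $a^2=2$. As $\varpi'(a)\ne0$, (A3)$'$ holds.

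For the system in $(x,\dot x)$ we have $P=(1,0)^T$, $Q=(-a,1)/\sqrt{1+a^2}$, $\ell=2$, $m=3$ and $\Omega=b_1/\sqrt{1+a^2}$. All data are analytic in $a$, so Theorem \ref{T3}(i) applies. \hfill$\Box$

\section{The iteration step}

By compactness we may assume that $\Pi$ is a short interval containing a given point $a_*$. Multiplying $\Delta$ by a power of $1+t$, we may also assume that it is strictly increasing and that
\begin{equation}\label{sum}
\textstyle\sum_k\Delta(|k|)^{-1/m}<\infty .
\end{equation}
Put $\partial=\langle\omega,\partial_\phi\rangle$ and $Tu(\phi)=u(\phi-\tau\omega)$. For $0<\gamma\le\gamma_0$ and small $\eta>0$ we look for a function $u$ and a number $b$ with
\begin{equation}\label{mod}
\partial u=\cF(u)-bQ^T,\qquad \cF(u)=F(u,Tu)+\gamma^2\eta\,g(\cdot,u,Tu).
\end{equation}
A real solution with $b=0$ is a response solution of \eqref{dde} with $\eps=\gamma^2\eta$. In this section constants do not depend on $\gamma$, $\eta$ or the step number $\nu$. We first fix notation.

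\medskip
(a) {\it Parameters.} We treat the data as independent variables and put $p=(\xi,\mathbf d)$, $\mathbf d=(\tau,F,P,Q,g)$. Here $\xi$ lies in a small complex disc, and $(\tau,F,P,Q)$ lies in a small real ball around its value at $a_*$. The map $g$ lies in a fixed large ball of the complexification of $\mathcal H$. Derivatives in $p$ are real Fr\'echet derivatives.

Define $u^0(p),b^0(p)$ by \eqref{LSr}. Let $A^0,B^0$ be the partial derivatives of $F$ at $(u^0,u^0)$, and put $\cD(w)=wI-A^0-e^{-\tau w}B^0$. In any vertical strip, $\cD(w)^{-1}=O(1/|w|)$ for large $|w|$. Hence, for some $\mu>0$ and after shrinking the small balls, $\det\cD$ has exactly $2n+1$ zeros $\lambda_j^0(p)$ in $|\re w|\le3\mu$. They are simple, and $|\re\lambda^0_j|\le\mu$. The residues of $\cD^{-1}$ have rank one, so
\begin{equation}\label{res}
\cD(w)^{-1}=H(w)+\sum_{|j|\le n}\frac{P_j^0Q_j}{w-\lambda_j^0},\qquad \cD(\lambda_j^0)P_j^0=0,
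\end{equation}
with columns $P_j^0$, rows $Q_j$, and $H$ holomorphic in the strip. All these objects are smooth in $p$ and holomorphic in $\xi$. For real $p$ we arrange that conjugation exchanges $j$ and $-j$. The number $Q_0Q^T$ is bounded away from $0$, because $Q_0$ is parallel to $Q$ at the centre of the ball.

On $|\re w|\le2\mu$, the derivatives of $H$ of order $j$ in $(w,p)$ are $O((1+|w|)^j)$. For large $|w|$ this follows by differentiating \eqref{res}, and for bounded $w$ from Cauchy's formula.

\medskip
(b) {\it Norms.} Our functions depend on $\phi$, on $p$, and on an auxiliary variable $y\in\mathbb C^{2n+1}$. In the end we shall put $y_j=\lambda_j^0(p)/\gamma$. Let $N=m+2$ and
$$\|f\|_s=\sum_ke^{s|k|}\sum_{j\le N}(1+|k|)^{N-j}\sup_{y,p}|D^j_{y,p}\hat f(k)|,\qquad 0<s\le r .$$
Leibniz' rule gives $\|ff'\|_s\le C\|f\|_s\|f'\|_s$. It also shows that a Fourier multiplier has norm at most $CM$ if the derivatives of its symbol of order $j\le N$ are bounded by $M(1+|k|)^j$. In particular $T$ is bounded.

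By Cauchy's estimates, the Taylor coefficients of degree $d$ of $F$ and $g$ at $(u^0,u^0)$ have norm at most $C^{d+1}$. Hence $\cF$ has bounded first and second derivatives on a fixed small $\|\cdot\|_s$-ball around $u^0$.

\medskip
(c) {\it Sequences.} Define $K_\nu$ and $r_\nu$ by
$$\Delta(K_\nu)^{N+1}=2^\nu\Delta(K_0)^{N+1},\qquad r_0=r,\qquad r_{\nu+1}=r_\nu-K_\nu^{-1}\ln16 .$$
Then
$$\sum_{\nu\ge1}\frac1{K_\nu}=\int_{K_0}^\infty\frac{\#\{\nu\ge1:K_\nu\le t\}}{t^2}\,dt\le(N+1)\int_{K_0}^\infty\frac{\log_2\Delta(t)}{t^2}\,dt .$$
So we can fix $K_0$ such that $r_\nu\ge r/2$ for all $\nu$. The truncation $\Gamma$ to the modes $|k|\le K_\nu$ satisfies $\|(1-\Gamma)f\|_{r_{\nu+1}}\le\frac1{16}\|f\|_{r_\nu}$.

\medskip
(d) {\it States.} Write $D\cF(u)h=A_uh+B_uTh$ and
$$L_u(\zeta)=\partial+\zeta-A_u-e^{-\tau\zeta}B_uT .$$
A {\it state} is a collection $(u,b,P_j,\lambda_j,e,R_j)_{|j|\le n}$ in which $b$ and $\lambda_j$ do not depend on $\phi$. It is {\it consistent} at a given $(y,p)$ if
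\begin{equation}\label{cons}
e=\partial u-\cF(u)+bQ^T,\qquad R_j=L_u(\lambda_j)P_j
\end{equation}
there. The initial state consists of $u^0,b^0,P_j^0,\lambda_j^0$ and the errors given by \eqref{cons}. These errors are $O(\gamma^2\eta)$, and $e^0=-\gamma^2\eta\,g(\cdot,u^0,u^0)$.

Let $\zeta$ stand for $0$ or for one of the $\lambda_i$. Its {\it index} is $0$ or $i$, respectively. The {\it divisors} of a state are the numbers $\I\kw+\zeta-\lambda_j$, except for those in which $k=0$ and $j$ is the index of $\zeta$. Step $\nu$ is {\it exact} at $p$ if, for $y=\lambda^0/\gamma$, the $\nu$-th state is consistent and its divisors with $|k|\le K_\nu$ have modulus at least $\gamma/(2\Delta(K_\nu))$.

\begin{lemma}\label{L1}
There are constants $C_1,C_2,C_3,\eta_*$ such that, for $\eta\le\eta_*$, the initial state satisfies the following conditions with $\nu=0$:

$(\nu.1)$\quad $\|e\|_{r_\nu}\le C_1\gamma^2\eta\,8^{-\nu}$,\quad $\|R_j\|_{r_\nu}\le C_2\gamma\eta\,4^{-\nu}$;

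$(\nu.2)$\quad $\gamma^{-1}\|u-u^0\|_{r_\nu}+\|P_j-P_j^0\|_{r_\nu}+\gamma^{-1}\|\lambda_j-\lambda_j^0\|_{r_\nu}\le C_3\eta(1-2^{-\nu})$.

\noindent Every state satisfying them has a successor $(u+h,b+\beta,P_j+h_j,\lambda_j+d_j,e^+,R_j^+)$ which satisfies them with $\nu+1$, and, in the norm $\|\cdot\|_{r_{\nu+1}}$,
\begin{equation}\label{inc}
\|h\|+\|d_j\|\le C\gamma\eta4^{-\nu},\quad\|h_j\|\le C\eta2^{-\nu},\quad
\beta=-\frac{Q_0[e]}{Q_0Q^T},\quad\|[e^+]\|\le C\gamma^2\eta^28^{-\nu}.
\end{equation}
Where the step is exact, the successor is consistent.
\end{lemma}

{\bf Proof.} {\bf 1) An approximate inverse.} Let
$$E(w,\lambda)=\frac{e^{-\tau\lambda}-e^{-\tau w}}{w-\lambda}=\tau\int_0^1e^{-\tau((1-s)\lambda+sw)}ds,$$
and for a scalar function $z$ let $J_j(\zeta)z=P_jz+B_u(TP_j)\,E(\partial+\zeta,\lambda_j)z$. The product rule gives
\begin{equation}\label{prod}
\begin{aligned}
L_u(\zeta)(P_jz)&=(L_u(\lambda_j)P_j)\,z+J_j(\zeta)(\partial+\zeta-\lambda_j)z,\\
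J_j(\lambda_j)1&=\partial_\zeta L_u(\lambda_j)P_j .
\end{aligned}
\end{equation}

Fix a smooth $\chi:\mathbb C\to\mathbb C$ with $\chi(w)=1/w$ for $|w|\ge1/2$ and $\chi(\bar w)=\overline{\chi(w)}$. Write $\lambda_i=\lambda_i^0+\gamma l_i$ for all $i$. Let $w_k$ be obtained from the divisor $\I\kw+\zeta-\lambda_j$ by replacing each $\lambda_i$ with $\gamma(y_i+l_i)$. Let $V_j(\zeta)$ be the multiplier with symbol
$$\gamma^{-1}\Delta(K_\nu)\,\chi\big(\gamma^{-1}\Delta(K_\nu)w_k\big).$$
The symbol is set equal to $0$ for $|k|>K_\nu$ and for the mode omitted in (d). By $(\nu.2)$, the derivatives of $w_k/\gamma$ of orders $1,\dots,N$ are bounded when $C_3\eta\le1$. Hence
\begin{equation}\label{V}
\|V_j(\zeta)\|\le C\gamma^{-1}\Delta(K_\nu)^{N+1}\le C\gamma^{-1}2^\nu .
\end{equation}
Define
\begin{align*}
G(\zeta)f&=H(\partial+\zeta)f+\sum_jP_jV_j(\zeta)Q_jf,\\
S(\zeta)f&=\Big\{L_u(\zeta)H(\partial+\zeta)f+\sum_jJ_j(\zeta)Q_jf-f\Big\}+\sum_jR_jV_j(\zeta)Q_jf .
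\end{align*}
If the step is exact, $f=\Gamma f$, and $i$ is the index of $\zeta$, then \eqref{prod} gives
\begin{equation}\label{inv}
L_u(\zeta)G(\zeta)f=f+S(\zeta)f-[Q_if]\,J_i(\zeta)1 .
\end{equation}

Keep $\zeta$ fixed and replace $A_u,B_u,P_j,\lambda_j$ by $A^0,B^0,P^0_j,\lambda_j^0$. Then $L_u(\zeta)$ and $J_j(\zeta)$ become the multipliers $\cD(w)$ and $\cD(w)P_j^0/(w-\lambda_j^0)$, with $w=\I\kw+\zeta$. By \eqref{res} the expression in braces then vanishes. By $(\nu.2)$, this replacement changes $L_u(\zeta)$ and $J_j(\zeta)$ by bounded operators of norm $O((1+C_3)\eta)$. With $(\nu.1)$ and \eqref{V} we obtain
\begin{equation}\label{S}
\|S(\zeta)\|\le C(1+C_2+C_3)\eta,\qquad\|G(\zeta)\|\le C\gamma^{-1}2^\nu .
\end{equation}
Here $C$ does not depend on $C_1,C_2,C_3$, provided $C_3\eta$ is small.

{\bf 2) The new state.} Take $\beta$ as in \eqref{inc} and put $f=\Gamma e+\beta Q^T$, so that $[Q_0f]=0$. Define
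$$h=-G(0)f,\qquad d_i=-[Q_iR_i],\qquad h_i=-G(\lambda_i)\Gamma R_i,$$
\begin{align*}
e^+&=(1-\Gamma)e-S(0)f-\{\cF(u+h)-\cF(u)-D\cF(u)h\},\\
R_i^+&=(1-\Gamma)R_i-S(\lambda_i)\Gamma R_i
+\{(L_{u+h}(\lambda_i+d_i)-L_u(\lambda_i))(P_i+h_i)-d_iJ_i(\lambda_i)1\}.
\end{align*}
By \eqref{inv}, the new state is consistent where the step is exact.

{\bf 3) Estimates of remainder terms.} From \eqref{S} and $(\nu.1)$,
$$\|h\|\le CC_1\gamma\eta4^{-\nu},\qquad\|d_i\|\le CC_2\gamma\eta4^{-\nu},\qquad\|h_i\|\le CC_2\eta2^{-\nu}.$$
The braces in $e^+$ are $O(\|h\|^2)$. By the second identity in \eqref{prod}, those in $R_i^+$ are $O(\|h\|+\|d_i\|^2+\|d_i\|\|h_i\|)$. Therefore
$$\|e^+\|\le(\tfrac1{16}+C'\eta)C_1\gamma^2\eta8^{-\nu},\qquad
\|R_i^+\|\le\big((\tfrac1{16}+C'\eta)C_2+CC_1\big)\gamma\eta4^{-\nu},$$
where only $C'$ depends on $C_1,C_2,C_3$. Choose $C_1$ according to the initial errors. Then choose $C_2$ large compared with $C_1$, then $C_3$ large compared with $C_2$, and finally $\eta_*$ small. This gives both conditions with $\nu+1$. The bound for $[e^+]$ holds because $(1-\Gamma)e$ has zero average. \hfill$\Box$

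\medskip
From now on $u,b,P_j,\lambda_j$ denote the limits of the iteration. Put
$$\bar g=Q_0[g(\cdot,u^0,u^0)]/(Q_0Q^T).$$

\begin{lemma}\label{L2}
For $\eta\le\eta_*$ we have
\begin{equation}\label{lim}
u=u^0+\gamma\eta\,\tilde u,\qquad\lambda_j=\lambda_j^0+\gamma\eta\,\tilde\lambda_j,\qquad b=b^0+\gamma^2\eta(\bar g+\eta\tilde b),
\end{equation}
where $\tilde u,\tilde\lambda_j,\tilde b$ are bounded by $C$ in $\|\cdot\|_{r/2}$ and vanish when $g=0$. Put $y=\lambda^0/\gamma$.

(a) If the divisors formed with the limits $\lambda_j$ have modulus at least $\gamma/\Delta(|k|)$ for $|k|\le K_\nu$, then steps $0,\dots,\nu$ are exact.

(b) For real $p$, the quantities $u,b,\lambda_0$ are real and $\lambda_{-j}=\bar\lambda_j$. If moreover
\begin{equation}\label{NR}
|\kw+\im(\lambda_i-\lambda_j)|\ge\gamma/\Delta(|k|)\qquad\text{for all }k\text{ and all }i\ne j,
\end{equation}
then $(u,b)$ solves \eqref{mod}.
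\end{lemma}

{\bf Proof.} Summing \eqref{inc} gives \eqref{lim}. If $g=0$, all errors and increments vanish. The exponents of the $\nu$-th state differ from their limits by at most $C\gamma\eta4^{-\nu}$. For small $\eta_*$ this is less than $\gamma/(4\Delta(K_\nu))$, so (a) follows by induction.

For real $p$, every formula of the step commutes with conjugation combined with $j\mapsto-j$, whether or not the step is exact. This gives the reality assertions. Under \eqref{NR} and (A2), all steps are exact by (a), and we let $\nu\to\infty$ in \eqref{cons}. \hfill$\Box$

\section{Proof of Theorems \ref{T1} and \ref{T3}}

It suffices to prove Theorem \ref{T3}. We substitute the data $\mathbf d(a)$ of \eqref{dde} and $y=\lambda^0/\gamma$, so that $b$ and $\lambda_j$ become functions of $(\xi,a)$. We need a real zero of $b(\cdot,a)$ at which \eqref{NR} holds.

For (i)--(iii) take
$$\gamma=C_*\eps^\theta,\qquad\eta=\eps/\gamma^2,\qquad\sigma=\gamma^{1/\ell},$$
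where $C_*$ is large and then $\eps$ is small. We have $\eta\le C_*^{-2}$ and $\eps\sigma^{-m}\le C_*^{-m/\ell}$. Constants $C$ do not depend on $C_*$.

The definition of $\ell$ gives $F(\xi P,\xi P)=O(\xi^{\ell+1})$ and $u^0=\xi P+O(\xi^{\ell+1})$. So $A^0-A$ and $B^0-B$ are $O(\xi^\ell)$. By Taylor's formula with integral remainder,
\begin{equation}\label{tay}
b^0=\xi^m\,\mathsf c(\xi,\mathbf d(a)),\qquad\lambda_j^0=\I\varpi_j(a)+\xi^\ell\,\mathsf c_j(\xi,\mathbf d(a)),
\end{equation}
with $\mathsf c,\mathsf c_j$ smooth and $\mathsf c(0,\mathbf d(a))=\Omega(a)$.

We restrict $\xi$ to $[-\sigma,\sigma]$ and put $\xi=\sigma x$, $a=\gamma\alpha$. Then $y_j=\I\varpi_j(\gamma\alpha)/\gamma+x^\ell\mathsf c_j$. So the derivatives of $(y,p)$ in $(x,\alpha)$ of positive order are bounded, as far as the smoothness in $a$ allows. By \eqref{lim},
\begin{equation}\label{scaled}
\begin{aligned}
\mathsf b&:=\sigma^{-m}b=x^m\mathsf c+\eps\sigma^{-m}(\bar g+\eta\tilde b),\\
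\mathsf s_{ij}&:=\gamma^{-1}\im(\lambda_i-\lambda_j)=\im\big(y_i-y_j+\eta(\tilde\lambda_i-\tilde\lambda_j)\big).
\end{aligned}
\end{equation}
For $i\ne j$, (A3)$'$ shows that $\mathsf s_{ij}$ is monotone in $\alpha$, with slope at least $c_0/2$ in modulus.

Since $|b-b^0|\le C\eps$, the sign of $b$ at $\xi=\pm\sigma$ is that of $\pm\Omega$. So $b(\cdot,a)$ has a zero for every $a$. At every zero, $|\xi|\le C\eps^{1/m}$ and $|u|\le C(|\xi|+\eps/\gamma)\le C_0\eps^{1/m}$.

\medskip
{\bf 1) Proof of (i).} The derivatives of $\mathsf c$ in $(x,\alpha)$ of orders $1,\dots,m$ are $O(\sigma)$. Those of the second term of $\mathsf b$ are $O(C_*^{-m/\ell})$. So Lemma \ref{L3} of the Appendix applies to $\mathsf b$ and $\mathsf s_{ij}$.

Discard the $a$ within $C\gamma$ of the ends of $\Pi$. For given $k,i,j$, the failure of \eqref{NR} confines $\mathsf s_{ij}$ to an interval of length $2/\Delta(|k|)$. By Lemma \ref{L3}, the remaining $a$ for which this happens at some zero of $b$ have measure at most $C\gamma\Delta(|k|)^{-1/m}$. By \eqref{sum} the total is at most $C\gamma$. Every other $a$ lies in $\Pi_\eps$.

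\medskip
{\bf 2) Proof of (ii), and Lipschitz dependence.} The functions $\partial_\xi^jb$, $j\le m$, are Lipschitz in $(\xi,a)$, and $\partial_\xi^mb\ne0$ by \eqref{scaled}. Each point of $Z=\{b=0\}$ therefore lies in one of the sets $\{\partial_\xi^{j-1}b=0,\ \partial_\xi^jb\ne0\}$, $1\le j\le m$. Such a set is locally a Lipschitz graph over $a$. So $Z$ is covered by countably many Lipschitz graphs.

Let $Z'$ be the compact subset of $Z$ where \eqref{NR} holds. Up to arbitrarily small measure, its projection to $\Pi$ is filled by finitely many disjoint compact sets, each of which lifts to $Z'$ along one graph. On their union $\xi$, and hence $u$, is Lipschitz in $a$. This gives the last assertion of the theorem.

Now let $n=1$ and $s=\im\lambda_1$. Condition \eqref{NR} says that $s$ avoids a fixed subset of $\mathbb R$ of measure at most $C\gamma$. Also $|s-\varpi_1(a)|\le C\gamma$. Let $J\subset\Pi$ be an interval, and let $s_0\in\varpi_1(J)$ be at distance more than $C\gamma$ from the ends of $\varpi_1(J)$. The level set $\{s=s_0\}$ is the graph of a continuous function $[-\sigma,\sigma]\to J$. The function $b$ changes sign along it, so it meets $Z$.

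If the length of $J$ is a large multiple of $\gamma$, it follows that $s$ maps the part of $Z'$ over $J$ onto a set of positive measure. On each of the graphs, $s$ is a Lipschitz function of $a$ and maps null sets to null sets. So the projection of $Z'$ has positive measure in $J$.

\medskip
{\bf 3) Proof of (iii).} Here $\gamma=C_*\sqrt\eps$, $\eta=C_*^{-2}$ and $\bar g=\bar g_0+\bar g_1\xi+O(\xi^2)$. Put $W=\eps+\xi^2$. We have $|\partial_\xi y|\le C|\xi|/\gamma$ and $|\partial_ay|\le C/\gamma$. For $|\xi|\le C\eps^{1/3}$ and small $\eps$, \eqref{lim} and \eqref{tay} give
\begin{equation}\label{first}
|\partial_\xi b-3\Omega\xi^2-\eps\bar g_1|\le C\eta W,\qquad|\partial_ab|\le C\eta\sqrt\eps,\qquad|\partial_\xi\lambda_j|\le CW/\sqrt\eps .
\end{equation}

We claim that for each $a\in\Pi^*$ some zero of $b$ satisfies $|3\Omega\xi^2+\eps\bar g_1|\ge cW$, where $c>0$ is small and independent of $C_*$. If $|\bar g_0|\ge c_1/2$, every zero has modulus comparable to $\eps^{1/3}$, and the claim follows. Otherwise $|\bar g_1|\ge c_1/2$. If $\bar g_1\Omega>0$, any zero will do. If $\bar g_1\Omega<0$, put $\xi_1^2=-\eps\bar g_1/(3\Omega)$. A zero violating the inequality has $\xi/\xi_1$ close to $\pm1$. Integrating the first estimate in \eqref{first} then shows that, for $|t|\le3$, the function $b(\xi_1t,a)/(\Omega\xi_1^3)$ is close to $(t\mp1)^2(t\pm2)$. So there is another zero with $\xi/\xi_1$ close to $\mp2$, and it satisfies the inequality.

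Split $\Pi$ into a bounded number of intervals $J$ on which $\Omega$ and $\bar g_1$ vary by less than $c/10$, and fix $a_0\in J$. The condition $|3\Omega(a_0)\xi^2+\eps\bar g_1(a_0)|\ge cW/2$ defines at most three intervals of $\xi$. Their products with $J$ contain the zeros just chosen, and $|\partial_\xi b|\ge cW/10$ on these rectangles. For two zeros $(\xi,a)$ and $(\xi',a')$ in one rectangle, \eqref{first} gives
$$\Big|\int_\xi^{\xi'}W\Big|\le C\eta\sqrt\eps\,|a-a'|,\qquad\text{hence}\qquad|\lambda_j(\xi,a)-\lambda_j(\xi',a)|\le C\eta|a-a'| .$$
For large $C_*$, the values of $\im(\lambda_i-\lambda_j)$ at the two zeros therefore differ by at least $c_0|a-a'|/4$. Each condition in \eqref{NR} removes measure at most $C\gamma/\Delta(|k|)$, and (iii) follows.

\medskip
{\bf 4) Proof of (iv).} Now $m=3$ and $n=1$. We shall prove
\begin{equation}\label{mean}
\frac1t\int_t^{2t}\Meas(\Pi\setminus\Pi_\eps)\,d\eps\to0\qquad(t\to0).
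\end{equation}
Chebyshev's inequality on dyadic intervals then gives $\mathcal E$. The set of $(a,\eps)$ with $a\in\Pi_\eps$ is closed in $\eps>0$, hence measurable.

Fix $\iota>n_0$ at least as large as the Diophantine exponent of $\omega$. Let $D$ be the set of $a$ with
$$|\kw+j\varpi_1(a)|\ge c_2(1+|k|)^{-\iota}\qquad(|j|\le2,\ (k,j)\ne0).$$
As $c_2\to0$, these sets exhaust almost all of $\Pi$. So it suffices to prove \eqref{mean} with $D$ in place of $\Pi$, with $C_0$ independent of $c_2$.

Take $\Delta(t)=e^{\sqrt t}$, so that $K_\nu$ is comparable to $(1+\nu)^2$. Fix $\eta=\eta_*$, and fix $\gamma$ with $\gamma/\Delta(t)\le\frac12c_2(1+t)^{-\iota}$ for all $t\ge0$. Apply Section 4 with $\eps\gamma^{-2}\eta^{-1}g(\cdot\,;a,\eps)$ in place of $g$. All quantities become functions of $a$ and of $z=(\xi,\eps)$ in a fixed ball of $\mathbb C^2$.

The corrections in \eqref{lim} vanish for $g=0$ and have bounded derivatives in $g$. Thus $|b-b^0|\le C|\eps|$ and $|u-u^0|\le C|\eps|/\gamma$, with $C$ independent of $c_2$. So at zeros of $b$ we have $|u|\le C_0|\eps|^{1/3}$ for small $\eps$. From now on constants may depend on $c_2$.

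\smallskip
{\it Asymptotic expansions.} For $a\in D$ put
$$U_\nu=\{z:\max_j|\lambda_j-\I\varpi_j|<\kappa_\nu\},\qquad\kappa_\nu=\tfrac14c_2(1+K_\nu)^{-\iota}.$$
By Lemma \ref{L2}(a), steps $0,\dots,\nu$ are exact on $U_\nu$. There $\chi$ is only evaluated where $\chi(w)=1/w$, so the results of these steps are holomorphic in $z$. The set $U_\nu$ contains a ball $|z|<\delta_\nu$ with $1\ge\delta_\nu\ge(1+\nu)^{-2\iota}/C$.

Let $f$ be an increment of step $\nu$. It is $O(2^{-\nu})$ in $C^N$ on the fixed ball. Its Taylor coefficients of degree $d$ are $O(2^{-\nu}\delta_\nu^{-d})$. If $f_L$ is its Taylor polynomial of degree less than $L$, then
$$|D^j(f-f_L)(z)|\le C_L2^{-\nu}\delta_\nu^{-L}|z|^{L-j},\qquad j\le3\le L .$$
For $|z|\le\delta_\nu/2$ this is Cauchy's estimate. For larger $z$, estimate $f$ and $f_L$ separately. The same bounds hold for difference quotients in $a\in D$, and all the bounds are summable in $\nu$.

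Hence $u,b,P_j,\lambda_j$ have asymptotic expansions $\hat u,\hat b,\hat P_j,\hat\lambda_j$ in powers of $z$, to all orders. These may be differentiated three times and hold in the Lipschitz norm on $D$. The Taylor coefficients of the errors tend to zero as $\nu\to\infty$. So the series satisfy \eqref{cons} formally, with $e=0$ and $R_j=0$.

Let $\hat\xi(\eps)$ be the real formal solution of $\partial_\xi^2\hat b=0$ with $\hat\xi(0)=0$. Its coefficients are Lipschitz on $D$, and
\begin{equation}\label{cubic}
\hat b(\hat\xi+x,\eps)=B_0(\eps)+B_1(\eps)x+x^3(\Omega+O(x,\eps)).
\end{equation}
Put $\rho(a)=\min\{\frac13\operatorname{ord}B_0,\frac12\operatorname{ord}B_1\}\in[\frac13,\infty]$. This function takes countably many values. Below, $\xi_*(\eps)$ is a truncation of $\hat\xi$ of sufficiently high degree.

\smallskip
{\bf Case 1: $\rho<\infty$.} Let $D_\rho\subset D$ be the set where $\rho(a)$ has this value, and consider $\eps^{-3\rho}b(\xi_*+\eps^\rho x,\eps)$ for bounded $x$. Up to a remainder of arbitrarily high order, it is a polynomial in $x$ and $\eps^{\pm1/6}$ with coefficients Lipschitz in $a$. By \eqref{cubic}, the negative powers are absent on $D_\rho$. So the function is Lipschitz on $D_\rho$, uniformly in $\eps$. As $\eps\to0$ it tends, in $C^1$ with respect to $x$, to $\Omega x^3+b_*x+b_{**}$ with $(b_*,b_{**})\ne0$. Such a cubic has a simple real root.

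Hence each point of $D_\rho$ has a relative neighbourhood $\mathcal V$ on which, for small $\eps$, the function $b$ has a zero $\xi(a)=\xi_*+\eps^\rho x(a)$ with $x(a)$ uniformly bounded and Lipschitz. Along this zero, $\im\lambda_1-\varpi_1$ tends to $0$ in the Lipschitz norm on $\mathcal V$. Each condition in \eqref{NR} thus removes from $\mathcal V$ a set of measure at most $C/\Delta(|k|)$. By the choice of $\gamma$, that set is empty once $\eps$ is small, depending on $k$. So $\Meas(\mathcal V\setminus\Pi_\eps)\to0$. Countably many sets $\mathcal V$ cover $\{\rho<\infty\}$, and \eqref{mean} follows for this part of $D$.

\smallskip
{\bf Case 2: $\rho=\infty$.} By dominated convergence it suffices to fix $a$ and show that the $\eps\in[t,2t]$ with $a\notin\Pi_\eps$ have measure $o(t)$. We evaluate all formal series at $\xi=\hat\xi(\eps)$.

First, $\hat\lambda_0=0$. Indeed, since $B_1=0$, differentiating \eqref{mod} shows that $Y=\partial_\xi\hat u$ satisfies $L_{\hat u}(0)Y=0$. The terms of order zero of $Y$ and $\hat P_0$ are nonzero multiples of $P$. Multiply both by scalar series so that $P^T[Y]=P^T[\hat P_0]=1$. If $\hat\lambda_0=c\eps^d+\cdots$ with $c\ne0$, then
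$$L_{\hat u}(0)(\hat P_0-Y)=-c\eps^d\cD'(0)P+O(\eps^{d+1}),$$
where $\cD$ is taken at $\xi=0$. At order zero the operator is $\cD(\partial)$. For $a\in D$ its kernel is spanned by the constant $P$. By the normalization, $\hat P_0-Y$ has no terms of order less than $d$. Averaging the terms of order $d$ and multiplying by $Q$ gives $Q\cD'(0)P=0$. This contradicts the simplicity of the root $0$.

There are now three possibilities for $\hat\lambda_1$.

\smallskip
{\bf Case 2a: $\re\hat\lambda_1=c\eps^d+\cdots$, $c\ne0$.} For small $\eps>0$ consider the segment $\xi=\xi_*+\eps^{d+1}x$, $|x|\le1$. On it,
$$\lambda_0=O(\eps^{d+1}),\qquad\re\lambda_{\pm1}=c\eps^d+O(\eps^{d+1}),\qquad\eps^{-3(d+1)}b\to\Omega x^3 .$$
The segment lies in $U_{\nu_0}$, where $\nu_0=\lceil\ln^2\eps\rceil$. From step $\nu_0$ on we modify the iteration on this segment. We keep $P_{\pm1}$ and $\lambda_{\pm1}$ fixed and define $R_{\pm1}$ by \eqref{cons}. We use $1/w$ in place of $\chi(w)$, and we omit parameter derivatives from the norms.

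Only $\zeta=0$ and $\zeta=\lambda_0$ now occur. The divisors with $j=0$ are at least $|\kw|$ in modulus. Those with $j=\pm1$ have real part at least $|c|\eps^d/2$ in modulus, since all further changes of $\lambda_0$ total $O(4^{-\nu_0})$. So \eqref{V} persists. By \eqref{inc}, the errors $R_{\pm1}$ stay $O(4^{-\nu_0})$. Their contribution to $S(\zeta)$ is $O(4^{-\nu_0}\eps^{-d})=o(1)$, so \eqref{S} persists too.

The proof of Lemma \ref{L1} therefore applies inductively to $e$ and $R_0$. It yields a real solution $(u',b')$ of \eqref{mod}, continuous on the segment and within $C4^{-\nu_0}$ of $(u,b)$. The function $b'$ changes sign. So $a\in\Pi_\eps$ for all small $\eps$.

\smallskip
{\bf Case 2b: $\re\hat\lambda_1=0$ and $\im\hat\lambda_1=\varpi_1+c\eps^d+\cdots$, $c\ne0$.} Put $\eps=t\alpha$ and $\xi=\xi_*(\eps)+\eps^{d+1}x$, with $\frac12\le\alpha\le3$ and $|x|\le1$. As $t\to0$,
$$\mathsf b=\eps^{-3(d+1)}b\to\Omega x^3,\qquad\mathsf s=t^{-d}(\im\lambda_1-\varpi_1)\to c\alpha^d\qquad\text{in }C^3 .$$
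In particular $\mathsf b$ has a zero for each $\alpha$. Since $a\in D$, condition \eqref{NR} can fail only for $k$ with $t^{-d}\le C(1+|k|)^\iota$. Its failure confines $\mathsf s$ to an interval of length at most $C(1+|k|)^\iota e^{-\sqrt{|k|}}$. By Lemma \ref{L3}, the excluded $\alpha\in[1,2]$ have measure at most
$$C\sum_{C(1+|k|)^\iota\ge t^{-d}}\big((1+|k|)^\iota e^{-\sqrt{|k|}}\big)^{1/3},$$
which tends to $0$ with $t$.

\smallskip
{\bf Case 2c: $\hat\lambda_j=\I\varpi_j$ for $j=0,\pm1$.} Let $\eps$ be complex and let $\partial_\xi$ be the Wirtinger derivative. At $z=0$, the real differential of $\partial_\xi^2b$ in $\xi$ is multiplication by $6\Omega$. So $\partial_\xi^2b=0$ defines a $C^1$ function $\xi(\eps)$, which has the expansion $\hat\xi$. The vector
$$\Phi(\eps)=\big(b,\ (\lambda_j-\I\varpi_j)_{|j|\le1}\big)(\xi(\eps),\eps)$$
vanishes to infinite order at $0$.

On $U_\nu$, the derivatives of $b$, $\partial_\xi^2b$ and $\lambda_j$ with respect to $\bar\xi$ and $\bar\eps$ come only from the steps after $\nu$. They are at most $C2^{-\nu}\le C\kappa_{\nu+1}$. Take the largest $\nu$ with $(\xi(\eps),\eps)\in U_\nu$. We see that these derivatives are at most $C|\Phi(\eps)|$ at that point. If there is no largest $\nu$, they vanish.

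Differentiating $\partial_\xi^2b(\xi(\eps),\eps)=0$ now gives $|\partial_{\bar\eps}\xi|\le C|\Phi|$, and the chain rule gives $|\partial_{\bar\eps}\Phi|\le C|\Phi|$. By Lemma \ref{L4}, $\Phi=0$ near $0$. Then $\xi(\eps)$ is holomorphic with real Taylor series, so it is real for real $\eps$. At this point $b=0$, and \eqref{NR} holds because $a\in D$. Thus $a\in\Pi_\eps$ for all small $\eps>0$.

This proves \eqref{mean} and completes the proof of Theorems \ref{T1} and \ref{T3}. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

(i) For a response solution, the Fourier coefficient $\hat w$ of index $(1,0,\dots,0)$ satisfies $\I(\omega_1-a)\hat w=\eps$. In particular $a\ne\omega_1$. Averaging the first equation gives
$$C_0^m\eps\ge[x^m]=[|w|^2]\ge\eps^2(a-\omega_1)^{-2}.$$

(ii) For $\nu\ge4$ choose $\vartheta_\nu\in C_c^\infty(0,1)$ equal to $1$ on $[1/\nu,1-1/\nu]$. Let $\kappa,\kappa'>0$. Divide $\Pi$ into $M$ intervals $[a_j,a_j+1/M]$. Since $n_0\ge2$, the interior of each contains a number $s_j=\langle k_j,\omega\rangle$. Put
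$$h(a)=\kappa^{-m}\sum_j(s_j-a)^m\vartheta_\nu(M(a-a_j)),\qquad
G_\nu=\Big(-h(a),\ \I\kappa xw+\kappa'\sum_je^{\I\langle k_j,\phi\rangle}\Big).$$
We have $|h^{(i)}|\le C_{\nu,\kappa}M^{i-m}$ for $i\le m$. So the norm of $h$ in $C^{m-1,1-1/\nu}$ is at most $C_{\nu,\kappa}M^{-1/\nu}$. Choosing first $\kappa$, then $M$, then $\kappa'$, we make the norm of $G_\nu$ in $C^{m-1,1-1/\nu}(\Pi,\mathcal H)$ as small as we wish. Define
$$g=\eps^{-1}\sum_{\nu\ge4}\vartheta_\nu(a+\eps^{-1}-\nu)\,G_\nu\quad(\eps>0),\qquad g=0\quad(\eps=0).$$
The $\nu$-th term is supported in $\nu-2<1/\eps<\nu$. If the norms of $G_\nu$ decrease fast enough, then $\eps\mapsto g$ is a $C^\infty$ map into $C^{m-1,\alpha}(\Pi,\mathcal H)$ for each $\alpha<1$.

Fix a small $\eps$. For all $a$ outside a set of measure $O(\eps)$ there are $\nu$ and $j$ with $\eps g=G_\nu$ and $\vartheta_\nu(M(a-a_j))=1$. For such $a$ the first equation is $\dot x=x^m-((s_j-a)/\kappa)^m$. Its only solution bounded on $\mathbb R$ is $x=(s_j-a)/\kappa$. The second equation then becomes
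$$\dot w=\I s_jw+\kappa'\sum_le^{\I s_lt}.$$
The $s_l$ are distinct, so every solution equals $\kappa'te^{\I s_jt}+O(1)$ and is unbounded. \hfill$\Box$

\section*{Appendix}

In the first lemma, a bound on derivatives of order $m$ means a bound on the Lipschitz constants of the derivatives of order $m-1$.

\begin{lemma}\label{L3}
For $M\ge1$ and $m\ge3$ there are $\delta,C>0$ with the following property. Let $J$ be a compact interval, and let $\mathsf s$ and $\mathsf b=x^m\mathsf c+\mathsf r$ be real functions of $(x,\alpha)\in[-1,1]\times J$, with $\mathsf s,\mathsf c,\mathsf r\in C^{m-1,1}$. Assume that $|\partial_\alpha\mathsf s|\ge1/M$ and $|\mathsf c|\ge1/M$. Assume also that the derivatives of orders $1,\dots,m$ are bounded by $M$ for $\mathsf s$, and by $\delta$ for $\mathsf c$ and $\mathsf r$. Then, for every interval $Y$ of length $t$, the set
$$\{(x,\alpha):\ \mathsf b=0,\ \mathsf s\in Y,\ \operatorname{dist}(\alpha,\partial J)>2M\sup|\partial_x\mathsf s|\}$$
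projects to a subset of $J$ of measure at most $C(t+t^{1/m})$.
\end{lemma}

{\bf Proof.} Suppose the set is not empty, and take the level curve of $\mathsf s$ through one of its points. By the distance condition, this curve is a graph $\alpha=\psi(x)$ over all of $[-1,1]$. By implicit differentiation, the derivatives of $\psi$ of orders $1,\dots,m$ are bounded in terms of $M$ and $m$. Put $\varphi(x)=\mathsf b(x,\psi(x))$. Then $\varphi^{(m)}=m!\,\mathsf c+O(\delta)$ almost everywhere. For small $\delta$ it has constant sign and modulus at least $1/M$.

Every point $(x,\alpha)$ of the set satisfies $|\alpha-\psi(x)|\le Mt$, and therefore $|\varphi(x)|\le Ct$. By Rolle's theorem, $\varphi$ has at most $m$ intervals of monotonicity. So $\{|\varphi|\le Ct\}$ consists of at most $m$ intervals. If one of them has length $mh$, the $m$-th finite difference of $\varphi$ with step $h$ gives $h^m/M\le2^mCt$. The projection thus lies within $Mt$ of the images under $\psi$ of at most $m$ intervals of length $Ct^{1/m}$. \hfill$\Box$

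\medskip
The second lemma is a case of Carleman's theorem \cite{Car}. We include its short proof.

\begin{lemma}\label{L4}
Let $\Phi$ be a $C^1$ vector function near $0\in\mathbb C$, with $|\bar\partial\Phi|\le M|\Phi|$ and $\Phi(z)=O(|z|^L)$ for all $L$. Then $\Phi=0$ near $0$.
\end{lemma}

{\bf Proof.} Work on a small disc $|z|\le\delta\le1/(8M)$. The function $\psi=z^{-L}\Phi$ is continuous, and $|\bar\partial\psi|\le M|\psi|$ for $z\neq0$. The Cauchy transform $\psi_1$ of $\bar\partial\psi$ over the disc is continuous, and $|\psi_1|\le2\delta M\sup|\psi|\le\frac14\sup|\psi|$. The difference $\psi-\psi_1$ is holomorphic, since the singularity at $0$ is removable. The maximum principle gives $\sup|\psi|\le\delta^{-L}\sup|\Phi|+\frac12\sup|\psi|$. Hence $|\Phi(z)|\le2(|z|/\delta)^L\sup|\Phi|$. Let $L\to\infty$. \hfill$\Box$

\end{document}
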